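\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Cl}{{C\ell}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\f}{\phi}
\newcommand{\K}{{\mathcal K}}
\newcommand{\lag}{{\mathfrak g}}
\newcommand{\lah}{{\mathfrak h}}
\newcommand{\lat}{{\mathfrak t}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\symp}{{\mathfrak{sp}}}
\newcommand{\spin}{{\mathfrak{spin}}}
\newcommand{\stat}[1]{\medskip\noindent\underline{#1}\ }
\numberwithin{equation}{section}

\begin{document}

\title{On Linear Spaces of Spinors with Null Bilinear Momenta:\\
Purity, Signature and the Limit of Ten Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that the linear spaces of spinors on which Cartan's equation holds
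identically, with a momentum bilinear in the spinor, can be completely
classified, in lorentzian momentum spaces of any dimension and for multiplets of
any size. Neither purity nor Lorentz invariance of the space is assumed. Unless
all its momenta are parallel, such a space lies in one of three models: an
elementary real one, the real part of a linear space of pure spinors, or the
space of sixteen component Majorana-Weyl spinors of dimension ten.

Three features of P.~Budinich's construction of fermion equations, there assumed
or argued heuristically, are then obtained as theorems. A complex space of the
above kind must consist of pure spinors of the Minkowski space spanned by its
momenta. The momenta can span more than ten dimensions only if the space singles
out a null direction. Finally, by a separate topological argument, if in an
arbitrary signature the momentum never vanishes and its directions fill an open
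part of the null quadric, then the signature is lorentzian. The largest possible
dimension of the spaces is also found, for every dimension of momentum space.
\end{abstract}

\section{INTRODUCTION}

Following an idea of \'E.~Cartan~\cite{Cartan}, P.~Budinich~\cite{B1} proposed to
regard the momentum $p$ of a fermion multiplet $\f$ as bilinear in $\f$, and to
read Cartan's equation
\begin{equation}
  p^a(\f)\,\g_a\,\f=0 \label{cartan}
\end{equation}
as its equation of motion, the components of $p$ beyond the fourth playing the
role of masses and interactions. His construction doubles the number of spinor
components and adds two dimensions to momentum space at each step. It rests on
his Propositions 1 and 2 (see also~\cite{BT}), by which $p$ is null and
eq.~\eqref{cartan} holds provided $\f$ is pure. In refs.~\cite{B1,B2} it is
maintained that the construction needs pure spinors, that it selects the
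lorentzian signature, and that it ends in dimension ten because of the
periodicity of Clifford algebras.

These three statements are not proved there, and as they stand they require
qualification. From dimension ten on there are solutions of eq.~\eqref{cartan}
which are not pure. The lorentzian signature is verified only along one sequence
of embeddings. Pure spinors, moreover, solve eq.~\eqref{cartan} in every even
dimension, so that periodicity sets no limit.

Here we add one requirement, suggested by the superposition principle: that the
admitted spinors form a linear space. A linear space on which
eq.~\eqref{cartan} holds identically will be named a \emph{Cartan space}. We will
determine all of them, and obtain precise versions of the three statements.

Two kinds of Cartan space are well known. One is given by the linear spaces of
pure spinors, which go back to Cartan and Chevalley~\cite{Cartan,Chev}. The other
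is the whole of a minimal spinor space in dimension 3, 4, 6 or 10, where
eq.~\eqref{cartan} is the identity underlying super Yang-Mills
theory~\cite{BSS}. Its relation with the division algebras, and its restriction
to those dimensions, are due to Kugo and Townsend~\cite{KT} and to
Evans~\cite{Evans} (see Baez and Huerta~\cite{BH}). This is the closest rigorous
result on the role of dimension ten, but it concerns whole spinor spaces, and
does not apply once the spinors are constrained, as they are in ref.~\cite{B1}
from eight components on. Much is also known on single spinors, their currents
and their orbits~\cite{Leitner,MB,SS}, and, in dimension eleven, on the spaces
fixed by subgroups of the stabilizer of a spinor with null current~\cite{CM}. We
know of no earlier classification of arbitrary subspaces, in arbitrary dimension.

After recalling in Chapter 2 the known facts on a single spinor, we will
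construct in Chapter 3 three families of Cartan spaces. Chapter 4 contains an
auxiliary result on Lie algebras, with which we will prove in Chapter 5 the main
result, Proposition 3: there are no other Cartan spaces, apart from those whose
momenta are all parallel.

In Chapter 6 we will deduce the limit of ten dimensions and the exact maximal
dimension of a Cartan space. In Chapter 7 it will be shown that complex linearity
forces purity, and in Chapter 8 that the signature has to be lorentzian. Some
consequences for other geometrical problems are collected in Chapter 9. Each
proposition is stated at the end of the argument which proves it.

\section{NULL SPINORS AND CARTAN'S EQUATION}

Let $V=\R^{1,d-1}$, $d\geq3$, with Clifford generators obeying $\g_0^2=-1$,
$\g_j^2=1$. The even subalgebra is generated by $P_j=\g_0\g_j$, for which
\begin{equation}
  P_jP_k+P_kP_j=2\delta_{jk},\qquad j,k=1,\dots,d-1 . \label{cliff}
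\end{equation}
By a spinor space we mean any real vector space $S\neq0$, of finite dimension,
carrying such operators. It may be reducible, so that Majorana, Weyl and Dirac
spinors and all their multiplets are included. A complex spinor space is regarded
as a real one until Chapter 7. We choose on $S$ a euclidean product
$\langle\,,\rangle$ for which the $P_j$ are symmetric, by averaging over the
finite group they generate. The momentum $p(\f)$ of $\f\in S$ is its Dirac
current:
\begin{equation}
  p^0=|\f|^2,\qquad p^j=\langle\f,P_j\f\rangle . \label{mom}
\end{equation}
It transforms as a vector under the group generated by $\exp(tP_j)$ and
$\exp(tP_jP_k)$, $j\neq k$, whose elements we call Lorentz transformations.
Cartan's equation $v^a\g_a\f=0$, multiplied by $\g_0$, reads
\begin{equation}
  \Big(v^0-\sum_j v^jP_j\Big)\f=0 . \label{ceq}
\end{equation}
The equations $(v^a\g_a+v^{2m+1}\g_{2m+1}+iv^{2m+2})\f=0$, obtained in
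ref.~\cite{B1} on passing from dimension $2m$ to $2m+2$, are of this form, the
two new operators being $\g_0\g_{2m+1}$ and $i\g_0$.

For a unit vector $e\in\R^{d-1}$ the operator $P(e)=\sum e^jP_j$ is a symmetric
involution. Hence $\langle\f,P(e)\f\rangle\leq|\f|^2$, with equality exactly when
$P(e)\f=\f$. Taking $e$ along $\vec p$ we see that $|\vec p\,|\leq p^0$, and that
equality gives eq.~\eqref{ceq} with $v=p$. Conversely eq.~\eqref{ceq}, with
$v\neq0$ and $\f\neq0$, says that $P(e)\f=\f$ for the unit vector
$e=\vec v/v^0$, and then $\vec p=p^0e$. This is the following known fact
(compare \cite{FKM,Leitner}).

\stat{Proposition 1.} A spinor $\f\neq0$ obeys eq.~\eqref{ceq} for some real
$v\neq0$ if and only if $p(\f)$ is null. The vectors $v$ for which it does so are
then the multiples of $p(\f)$.

\medskip
Such spinors, and $0$, will be called \emph{null}. A Cartan space is then a real
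linear subspace $L\subset S$ of null spinors. For a null direction $v$, the
dimension of the space of solutions of eq.~\eqref{ceq} in $L$ will be called the
number of \emph{states} carried by $v$. We say that $L$ is \emph{collinear} if
all its momenta are parallel. The collinear Cartan spaces are just the subspaces
of the eigenspaces of the $P(e)$, and need no further discussion.

We will work in a light-cone frame. Set $\G=P_{d-1}$, let $S_\pm$ be its
eigenspaces, and write $V=\R^{1,1}\oplus E$, where $E=\R^{d-2}$ is the transverse
space, with scalar product $(\,,)$. A vector $y\in E$ is identified with the
operator $P(y)$. It exchanges $S_+$ with $S_-$, and
\begin{equation}
  yz+zy=2(y,z),\qquad \langle y\f,z\f\rangle=(y,z)|\f|^2 . \label{iso}
\end{equation}
For $\f=a+b$, with $a\in S_+$ and $b\in S_-$, define $\mu=\mu(a,b)\in E$ by
$(\mu,y)=\langle b,ya\rangle$. The time, transverse and longitudinal components
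of the momentum are
\begin{equation}
  p(\f)=\big(|a|^2+|b|^2,\ 2\mu,\ |a|^2-|b|^2\big). \label{lc}
\end{equation}
Inserting them in eq.~\eqref{ceq} we find that $\f$ is null if and only if
\begin{equation}
  |a|^2\,b=\mu\,a,\qquad |b|^2\,a=\mu\,b , \label{null}
\end{equation}
and then $(\mu,\mu)=|a|^2|b|^2$. Since $\mu(a,ya)=|a|^2y$, the null spinors are
the elements of $S_-$ together with the spinors
\begin{equation}
  a+ya,\qquad a\in S_+,\ y\in E . \label{param}
\end{equation}
Observe that $a$ is arbitrary: no purity constraint appears.

Finally, for $c\in E$, we will need the null rotation
$N_c=\exp\big(-\frac12c(1-\G)\big)$. It is a Lorentz transformation which fixes
$S_+$ pointwise, and its effect is
\begin{equation}
  N_c:\qquad a\to a-cb,\qquad b\to b,\qquad \mu\to\mu-|b|^2c . \label{rot}
\end{equation}

\section{THREE FAMILIES OF CARTAN SPACES}

Let $u\in S_+$ be a unit spinor and $F\neq0$ a subspace of $E$. We denote by
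$\Cl(F)u$ the space generated from $u$ by products of elements of $F$. Bivectors
are identified with elements of $\so(E)$ through
$(y\wedge z)v=(z,v)y-(y,v)z$, and $y\wedge z$ acts on $S$ as $\frac14(yz-zy)$.
For the standard facts on Clifford algebras, on $\lag_2$ and on $\spin(7)$ used
below see ref.~\cite{Harvey}.

\subsection{THE REAL FAMILY}

By eq.~\eqref{param} the space
\begin{equation}
  L_R=\R u\oplus Fu \label{LR}
\end{equation}
is a Cartan space, whatever $u$ and $F$. Its subspaces will be said to be of
\emph{type} (R).

\subsection{THE PURE-SPINOR FAMILY}

Suppose that $F$ has dimension $2n$, that $J$ is an orthogonal complex structure
on it, and that for some $u'\in S_+$
\begin{equation}
  (Jx)\,x\,u=(x,x)\,u'\qquad\text{for all } x\in F . \label{up}
\end{equation}
Multiplying by $x$ we obtain the equivalent linear condition $xu'=-(Jx)u$. The
spinor $u'$ has unit length and is orthogonal to $u$. Define
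\begin{equation}
  L_C=\R u\oplus\R u'\oplus Fu . \label{LC}
\end{equation}
For $a=\alpha u+\beta u'$ set $\zeta=\alpha-i\beta$, and let $i$ act on $F$ as
$J$. Then $ya=(\zeta y)u$ for $y\in F$, so that $Fa=Fu$ whenever $a\neq0$. By
eq.~\eqref{param} $L_C$ is a Cartan space, and
\begin{equation}
  p(a+xu)=\big(|\zeta|^2+|x|^2,\ 2\bar\zeta x,\ |\zeta|^2-|x|^2\big). \label{hopf}
\end{equation}
The same formula holds on $L_R$, with $\zeta$ real. The subspaces of $L_C$ will
be said to be of \emph{type} (C).

To see the relation with pure spinors consider $\Omega=u+iu'\in S\otimes\C$. By
eq.~\eqref{up} it is annihilated by all $x+iJx$, which form an $n$-dimensional
totally null space, and it obeys Cartan's equation with the null vector $p(u)$.
It is therefore a pure spinor of the $(2n+2)$-dimensional space
$\R^{1,1}\oplus F$, in the copy of the complex Weyl space which it generates. The
Lorentz transformation $\exp\big(\frac12x(1+\G)\big)$ carries it to
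$\Omega+x\Omega$. Since the pure spinors form, with $0$, a closed cone, all
non-zero elements of the complex space
\begin{equation}
  \C\,\Omega\oplus F\Omega \label{pure}
\end{equation}
are pure. The space $L_C$ consists of their real parts.

These spaces exist in every $S$, for every $2n\leq d-2$. In fact, take orthonormal
vectors $e_1,f_1,\dots,e_n,f_n$. The operators $T_j=f_je_j$ commute, preserve
$S_+$ and have square $-1$. Let $u\in S_+$ be a common eigenvector of the
involutions $T_1T_j$. After changing the sign of some $f_j$ we have
$T_ju=T_1u=:u'$ for all $j$. Then $e_ju'=-f_ju$ and $f_ju'=e_ju$, which is the
linear form of eq.~\eqref{up} for $Je_j=f_j$.

\subsection{THE OCTONION FAMILY}

Set $M=\Cl(F)u$. It is the direct sum of $M_\pm=M\cap S_\pm$, which are exchanged
by any unit vector of $F$. We consider three cases.

(i) $\dim F=4$, and $u$ is annihilated by the algebra $\su(2)$ spanned, in some
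orthonormal basis of $F$, by
\begin{equation}
  e_1\wedge e_2+e_3\wedge e_4,\quad e_1\wedge e_3-e_2\wedge e_4,\quad
  e_1\wedge e_4+e_2\wedge e_3 . \label{su2}
\end{equation}
This is equivalent to $e_1e_2e_3e_4u=u$. Each product of three $e_j$ then acts on
$u$, up to a sign, as the fourth. Hence $M_-=Fu$ and $\dim M=8$.

(ii) $\dim F=7$, and $u$ is annihilated by $\lag_2\subset\so(F)$. The operators
of $F$ and $\G$ generate the matrix algebra $\R(16)$, so that
$S=\R^{16}\otimes\R^m$ for some $m$. Each eigenspace of $\G$ in $\R^{16}$ splits
under $\lag_2$ as $7\oplus1$. Thus $u$ is a decomposable tensor and $\dim M=16$.
The product $P_*=e_1\cdots e_7\G$ is a ninth symmetric involution, anticommuting
with the other eight.

(iii) $\dim F=8$, and $u$ is annihilated by $\spin(7)$, acting on $F$ in its spin
representation. Now $F$ generates $\R(16)$, and $\R^{16}$ splits under $\spin(7)$
as $8\oplus7\oplus1$. Again $u$ is decomposable and $\dim M=16$.

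In cases (ii) and (iii) $M$ is a sixteen dimensional real space with nine
operators obeying eq.~\eqref{cliff}. It is therefore a Majorana-Weyl space of
$\R^{1,9}$, the space of pairs of octonions. In case (i) $M$ is one of the two
irreducible modules of the algebra $\HH(2)\oplus\HH(2)$ with five generators.
They are distinguished by the sign of the product of the five, and both occur in
the Majorana-Weyl space, where a sixth generator anticommutes with that product.
Thus in all three cases $M$, with the action of $F$ and $\G$, is embedded in the
Majorana-Weyl space of dimension ten.

In cases (i) and (iii) we have $\dim M_-=\dim F$, hence $Fa=M_-$ for every
non-zero $a\in M_+$, and $M$ is a Cartan space. In case (ii), for the same
reason, an element of $M$ with $a\neq0$ has the form $\f=a+(y+tP_*)a$, with
$y\in F$, and
\begin{equation}
  \langle\f,P_*\f\rangle=2t|a|^2 . \label{star}
\end{equation}
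Any subspace of $M$ on which this quadratic form vanishes is then a Cartan space.
These subspaces, and all subspaces of $M$ in cases (i) and (iii), will be said to
be of \emph{type} (O). Their momenta lie in $\R^{1,1}\oplus F$.

Case (i) occurs in every $S$ for $d\geq6$: take for $u$ an eigenvector of
$e_1e_2e_3e_4$ in $S_+$, and orient $F$ accordingly. Case (iii) occurs in every
$S$ for $d\geq10$, since $S_+$ then contains a real half-spin representation of
$\so(8)$, whose unit vectors have the stabilizer $\spin(7)$.

\section{NULL BIVECTORS WHICH ANNIHILATE A SPINOR}

From now on a subscript $\C$ denotes complexification, and all real multilinear
maps are extended to complex multilinear ones. Let $u\neq0$ be a spinor and
$\lag\subset\so(E)$ the Lie algebra which annihilates it. Being compact, $\lag$
is the sum of its centre and of simple ideals.

A bivector $\omega=y\wedge z\neq0$ of $E_\C$ will be called \emph{null} if the
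plane $\Pi$ spanned by $y$ and $z$ is totally null. This plane is the image of
the operator $\omega$. Since $E$ is euclidean, $\Pi\cap\bar\Pi=0$, and
$\Pi\oplus\bar\Pi$ is the complexification of a real 4-plane $A(\omega)$. In a
suitable orthonormal basis of it, $\omega$ is a multiple of
$(e_1+ie_2)\wedge(e_3+ie_4)$, whose real and imaginary parts are the last two
bivectors \eqref{su2}. They generate the first one, which we call $H$. Therefore
\begin{equation}
  \omega\in\lag_\C\ \text{null}\quad\Longrightarrow\quad
  u\ \text{and}\ F=A(\omega)\ \text{are as in case (i) of section 3.3.}
  \label{four}
\end{equation}

Let $\omega\in\lag_\C$ be null. The element $H\in\lag$ acts as $i$ on $\Pi$, as
$-i$ on $\bar\Pi$ and as zero on $A(\omega)^\perp$. Hence the eigenspace of
${\rm ad}\,H$ in $\Lambda^2E_\C$ with eigenvalue $2i$ is the line $\C\omega$. A
maximal abelian subalgebra $\lat\subset\lag$ containing $H$ preserves this line.
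So $\omega$ is a root vector, with coroot $H$ (we drop a factor $i$ in all
coroots). In particular $\omega\in\lah_\C$ for some simple ideal $\lah$ of
$\lag$, which we now determine.

Choose orthonormal vectors $f_j,f_j'$ of $E$ such that every element of $\lat$
has the form $\sum t_j\delta_j$, with $\delta_j=f_j\wedge f_j'$. The weights of
$E_\C$ are the $\pm t_j$, and possibly $0$, so that all coroots have integer
coordinates. The form $\sum t_j^2$ is proportional on $\lat\cap\lah$ to the
Killing form of $\lah$. Now
\begin{equation}
  \delta_j\notin\lag , \label{nodelta}
\end{equation}
because $f_jf_j'$ is invertible on $S$. Every coroot has therefore squared length
at least 2. The eigenvalues of $H$ show that it has the form
$\pm\delta_j\pm\delta_k$, and attains this bound. It follows that the set
$\mathcal R$ of the shortest coroots of $\lah$, which are those of the long
roots, consists of vectors $\pm\delta_j\pm\delta_k$. By eq.~\eqref{nodelta} it
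never contains both $\delta_j+\delta_k$ and $\delta_j-\delta_k$.

The set $\mathcal R$ is closed under its own reflections. If it contains
$\delta_j-s\delta_k$ and $\delta_k-s'\delta_l$, where $s,s'$ are signs and
$j\neq l$, it then contains $\delta_j-ss'\delta_l$. The indices which occur thus
fall into disjoint blocks and, after a change of sign of some $\delta_j$,
\begin{equation}
  \mathcal R=\{\delta_j-\delta_k:\ j\neq k\ \text{in the same block}\}.
  \label{blocks}
\end{equation}
The long roots of $\lah$ therefore form a sum of systems of type $A$. For the
types $A$, $D$, $E$ all roots are long. For $B_n$, $C_n$, $F_4$, $G_2$ the long
roots form the systems $D_n$, $nA_1$, $D_4$, $A_2$ respectively. Taking into
account $B_2=C_2$ and $D_3=A_3$, the only possibilities for $\lah$ are $\su(n)$,
$\symp(n)$, $\spin(7)$ and $\lag_2$.

Eq.~\eqref{blocks} also fixes the representation of $\lah$ on $E$, since
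$\mathcal R$ spans $\lat\cap\lah$. For each block, of size $m$, the non-zero
weights of $E_\C$ include once those of $\C^m\oplus\bar\C^m$ for the
corresponding subalgebra $\su(m)$, and there are no others. These are precisely
the non-zero weights of the complexifications of the real representations
\begin{equation}
  (\su(n),\C^n),\quad(\symp(n),\HH^n),\quad(\lag_2,\R^7),\quad(\spin(7),\R^8),
  \qquad n\geq2 . \label{list}
\end{equation}
In fact $\HH^n$ gives two doublets for each factor of $\su(2)^n$, while
$7=3\oplus\bar3\oplus1$ under $\su(3)$ and $8=4\oplus\bar4$ under $\su(4)$. Two
representations with the same non-zero weights differ by trivial summands, and a
real representation is determined by its complexification. Hence
$E=F\oplus F^\perp$, where $\lah$ acts trivially on $F^\perp$ and $(\lah,F)$ is
in the list \eqref{list}. The metric of $F$ is the standard one up to a factor,
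since $F$ is irreducible.

Finally let $\omega$ depend polynomially on a point of an irreducible variety.
The points where it lies in a given complexified simple ideal form a closed set.
Finitely many such sets cover the variety, so that one of them is the whole of
it. We have proved:

\stat{Proposition 2.} Let $\K$ be an irreducible complex affine variety and
$\omega:\K\to\lag_\C$ a polynomial map, not identically zero, whose non-zero
values are null bivectors. Then there are a subspace $F\subset E$ and a
subalgebra $\lah\subset\lag\cap\so(F)$ such that $\omega(\K)\subset\lah_\C$ and
$(\lah,F)$ is one of the pairs \eqref{list}.

\medskip
The list is that of the irreducible holonomy algebras with parallel
spinors~\cite{Wang}, and it could also be extracted from Dynkin's theory of the
index of a subalgebra~\cite{Dynkin}. We use it only as a tool.

\section{THE GENERAL CARTAN SPACE}

\subsection{THE BASIC IDENTITIES}

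Let $L$ be a Cartan space which is not collinear. Among the directions of its
momenta choose one which carries the least number of states, and rotate it so
that these states form the space $U=L\cap S_+$. Fix a unit spinor $u\in U$.

For $\f=a+b\in L$ the spinor $\f+tu$ is null for all real $t$. The coefficient of
$t^2$ in the first of eqs.~\eqref{null} gives
\begin{equation}
  b=x\,u,\qquad x=x(\f):=\mu(u,b)\in E . \label{bx}
\end{equation}
The map $x$ is linear, with kernel $U$. Let $X$ be its image and $k=\dim X\geq1$
its rank. Define the quadratic maps
\begin{equation}
  Q(\f)=(x,x)=|b|^2,\qquad q(\f)=\mu(a,b).
\end{equation}
From eqs.~\eqref{null} and \eqref{bx}, and from
$(q,x)=\langle b,xa\rangle=\langle xb,a\rangle$, we obtain
\begin{equation}
  Q\,a=q\,x\,u,\qquad (q,x)=Q\,\langle u,a\rangle,\qquad
  (q,q)=Q\,\langle a,a\rangle . \label{basic}
\end{equation}
A null rotation $N_c$ leaves $u$, $x$ and $Q$ unchanged and replaces $q$ by
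$q-Qc$.

Eqs.~\eqref{basic} are polynomial identities, and hold on $L_\C$. Consider there
the cone
\begin{equation}
  \K=\{\f\in L_\C:\ Q(\f)=0\}.
\end{equation}
On $\K$ the vectors $q$ and $x$ are null and orthogonal, and $qxu=0$. Therefore
\begin{equation}
  \omega(\f):=q\wedge x\ \text{ is zero or a null bivector of }\lag_\C,
  \qquad\f\in\K , \label{omega}
\end{equation}
where $\lag$ is the annihilator of $u$. The expansion around one point is
familiar in the theory of quadratic maps between spheres~\cite{Yiu}. The use of
the complex cone, with the divisibility expressed by the last two
eqs.~\eqref{basic}, appears in Timorin's study of maps taking lines to
circles~\cite{Timorin}. The first of eqs.~\eqref{basic} is peculiar to spinors,
and it is this which will allow a complete solution.

For $k\geq2$ the polynomial $Q$ has no repeated factor, so that it divides every
polynomial vanishing on $\K$. In particular $\K$ spans $L_\C$. For $k\geq3$ the
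cone $\K$ is irreducible. We will use two rules.

\medskip\noindent\emph{Reduction rule.} Let $k\geq2$, and let $F\supset X$ be a
subspace of $E$ with $q(\K)\subset F_\C$. Then, after a null rotation,
$q(L)\subset F$ and $L\subset\Cl(F)u$. If $u$ and $F$ are as in one of the cases
(i), (ii), (iii) of section 3.3, then $L$ is of type (O).

In fact the component of $q$ orthogonal to $F$ vanishes on $\K$, so that it
equals $Qc$ for a constant real vector $c$, and $N_c$ removes it.
Eqs.~\eqref{bx} and \eqref{basic} then give $\f\in\Cl(F)u$ wherever $Q\neq0$,
hence everywhere on $L$. In case (ii) the form \eqref{star} vanishes on $L$,
because $|a|^2b=qa$ with $q\in F$.

\medskip\noindent\emph{Division rule.} Let $\xi:Y\to G$ be a linear map of rank
$\rho$ between real or complex vector spaces. If $\eta:Y\to\Lambda^jG$ is a
homogeneous polynomial map with $\eta\wedge\xi=0$, and $1\leq j<\rho$, then
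$\eta=\theta\wedge\xi$ for a homogeneous polynomial map
$\theta:Y\to\Lambda^{j-1}G$ of degree one less.

This is de Rham's lemma~\cite{deRham}, that is the exactness of the Koszul
complex (\cite{Eis}, Chapter 17). It has the following consequence, for a
quadratic map $\sigma:Y\to G$ and a quadratic form $Q\neq0$:
\begin{equation}
  \rho\geq3,\quad Q\ \text{divides}\ \sigma\wedge\xi
  \quad\Longrightarrow\quad \sigma=Qc+\lambda\xi , \label{div}
\end{equation}
with $c\in G$ constant and $\lambda$ a linear form. Indeed
$\sigma\wedge\xi=Q\eta$ with $\eta$ linear and $\eta\wedge\xi=0$. Hence
$\eta=c\wedge\xi$, so that $(\sigma-Qc)\wedge\xi=0$, and the rule applies a
second time.

\subsection{RANK ONE AND TWO}

Take an element of $L$ with $b\neq0$. By eq.~\eqref{null} it has the form $cb+b$,
and $N_c$ brings it into $S_-$. We may thus suppose $U^-=L\cap S_-\neq0$. The map
$x$ is injective on $U^-$, and our choice of $U$ gives
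\begin{equation}
  \dim U\leq\dim U^-\leq k . \label{small}
\end{equation}
For $k=1$ we have then $L=\R u\oplus Xu$, which is of type (R).

For $k=2$ let $e,f$ be an orthonormal basis of $X$, and $z=e+if$. The cone $\K$
is the union of the hyperplane $\K_1$, on which $x=\zeta z$ for a linear form
$\zeta$, and of its complex conjugate. On $\K_1$
\begin{equation}
  q=\zeta\,\mu(a,zu),\qquad \omega=\zeta^2\,\theta,\qquad
  \theta(\f):=\mu(a,zu)\wedge z .
\end{equation}
The linear map $\theta$ has rank at most one. In fact $\dim\K_1=\dim U+1$, and
$\theta(u)=z\wedge z=0$, which settles the case $\dim U=1$. If $\dim U=2$, then
$U^-=Xu$ by eq.~\eqref{small}, and $zu$ is a second element of $\K_1$ in the
kernel.

If $\theta=0$, then $q(\K_1)\subset\C z$ and $q(\K)\subset X_\C$. The reduction
rule gives $L\subset\Cl(X)u=\R u\oplus\R feu\oplus Xu$. This is the space $L_C$
with $Je=f$ and $u'=feu$.

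If $\theta\neq0$, its image is spanned by a bivector $\omega_0$, which by
eq.~\eqref{omega} is null and belongs to $\lag_\C$. The plane of $\omega_0$
contains $z$ and $q(\K_1)$. Hence $F=A(\omega_0)$ contains $X$, and
$q(\K)\subset F_\C$. By \eqref{four} and the reduction rule, $L$ is of type (O).

\subsection{RANK THREE AND HIGHER}

Suppose first that $\omega$ vanishes on $\K$. Then eq.~\eqref{div} gives
$q=Qc+\lambda x$, and after a null rotation $q=\lambda x$. By eq.~\eqref{basic}
we have $a=\lambda u$, so that $L\subset\R u\oplus Xu$ is of type (R).

Otherwise $\omega\neq0$ on a dense subset $\K^\circ$ of $\K$, and Proposition 2
provides a pair $(\lah,F)$. On $\K^\circ$ the vectors $x$ and $q$ span the image
of $\omega$, and therefore lie in $F_\C$. By continuity this holds on $\K$, and
$X\subset F$ because $\K$ spans $L_\C$. We now go through the list \eqref{list}.

\medskip
a) $\lah=\su(2)$, $\lag_2$ or $\spin(7)$. The reduction rule shows that $L$ is of
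type (O).

\medskip
b) $\lah=\symp(n)$, $n\geq2$. Let $J_1,J_2,J_3$ be the quaternion units acting on
$F$. They commute with $\omega$ and so preserve its image. Hence the span $T$ of
$x,J_1x,J_2x,J_3x$ has complex dimension at most two on $\K^\circ$ and, this
being a closed condition, on $\K$. For any orthonormal pair $e,f\in X$ the value
$x=e+if$ is taken on $\K$. The space $T+\bar T$, of dimension at most four, then
contains $e,J_1e,J_2e,J_3e$ and $f$. It follows that $f\in\HH e$, and that $X$
lies in a single quaternionic line $A$.

On $\K^\circ$ the 4-plane $A(\omega)$ is also a quaternionic line. It contains
the real and imaginary parts of $x\neq0$, so that $A(\omega)=A$. Thus
$q(\K)\subset A_\C$, and $L$ is of type (O) by \eqref{four} and the reduction
rule, applied to $A$.

\medskip
c) $\lah=\su(n)$, $n\geq3$. Let $J$ be the complex structure of $F$, and write
$F_\C=F'\oplus F''$ for its eigenspaces, with $x=x'+x''$ and $q=q'+q''$. Since
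$\lah_\C\subset F'\wedge F''$, we have
\begin{equation}
  q'\wedge x'=0,\qquad q''\wedge x''=0\qquad\text{on }\K . \label{hol}
\end{equation}
The rank of $x':L_\C\to F'$ is the complex dimension of $A=X+JX$, which is at
least two because $k\geq3$.

If it is two, $A$ is a real 4-plane. On the dense subset of $\K$ where $x'\neq0$
and $x''\neq0$, eq.~\eqref{hol} gives $q\in A_\C$. Hence $q(\K)\subset A_\C$ and
$A(\omega)=A$ on $\K^\circ$, and $L$ is of type (O) as in b).

If it is at least three, eq.~\eqref{div} applies to $q'$ and $x'$, and gives
$q'=Qc'+\lambda x'$. For real $\f$ we add the complex conjugate equation and
perform a null rotation, obtaining
\begin{equation}
  q=\lambda_1x+\lambda_2Jx
\end{equation}
with real linear forms $\lambda_1,\lambda_2$. For unit vectors $y,z\in F$ the
bivector $Jy\wedge y-Jz\wedge z$ belongs to $\su(n)$, and annihilates $u$. Thus
eq.~\eqref{up} holds on $F$. Eq.~\eqref{basic} now gives
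$a=\lambda_1u+\lambda_2u'$, and $L$ is of type (C).

\medskip
All cases are exhausted and, together with Chapter 3, they give our main result.

\stat{Proposition 3.} Let $S$ be any spinor space of $\R^{1,d-1}$, $d\geq3$,
irreducible or not. A real linear subspace $L\subset S$ is a Cartan space if and
only if it is collinear or, after a Lorentz transformation, of one of the
following types:
\begin{itemize}
\item[(R)] a subspace of $\R u\oplus Fu$;
\item[(C)] a subspace of the real part \eqref{LC} of the linear space of pure
spinors \eqref{pure};
\item[(O)] a subspace of the Majorana-Weyl space of dimension ten, placed in $S$
as described in section 3.3.
\end{itemize}

The types overlap in low dimensions.

\section{THE LIMIT OF TEN DIMENSIONS}

Let $L$ be a non-collinear Cartan space and $w$ the dimension spanned by its
momenta. For type (O) we have $w\leq10$ and $\dim L\leq16$.

For types (R) and (C) the momentum is given by eq.~\eqref{hopf}. A direction with
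$\zeta\neq0$ fixes $\zeta^{-1}x$, and carries at most two states. The remaining
direction, $\zeta=0$, carries at least $\dim L-2$ states. If $w>10$, then
$\dim L\geq5$, because there are only ten independent quadratic forms in four
variables. That direction then carries at least three states, and we have:

\stat{Proposition 4.} Let $L$ be a Cartan space. If two different directions
carry at least three states each, then $L$ is of type (O), up to a Lorentz
transformation. If the momenta of $L$ span more than ten dimensions, then exactly
one null direction carries more than two states, and it is fixed by every Lorentz
transformation which preserves $L$.

\medskip
In this sense the construction of ref.~\cite{B1} does end in dimension ten. It
may be continued to any dimension, through the spaces $L_R$ and $L_C$, but every
linear continuation has a preferred null direction.

We may also count dimensions. Type (R) gives $\dim L\leq d-1$, and type (C) gives
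$\dim L\leq2\lfloor d/2\rfloor$. Case (i) of type (O) requires $d\geq6$ and gives
at most 8. Case (ii) requires $d\geq9$ and also gives at most 8, since $L$ is
totally null for the non-degenerate form \eqref{star} in sixteen variables. Case
(iii) requires $d\geq10$ and gives at most 16. The spaces $L_R$, $L_C$ and those
of cases (i) and (iii) were shown in Chapter 3 to exist in every $S$. Hence:

\stat{Corollary 1.} In every spinor space of $\R^{1,d-1}$ the largest real
dimension of a non-collinear Cartan space is
\begin{equation}
\begin{array}{c|ccccc}
 d & 3 & 4,\,5 & 6,\dots,9 & 10,\dots,17 & \geq18\\ \hline
 \max\dim L & 2 & 4 & 8 & 16 & 2\lfloor d/2\rfloor
\end{array}
\end{equation}

Observe that the bound grows linearly with $d$, while $\dim S$ grows
exponentially, and that it is not improved by enlarging the multiplet. Any larger
non-collinear subspace contains a spinor with timelike momentum. The classical
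restriction is the special case $L=S$: Proposition 4 then gives $d\leq10$, and
the minimal spinor spaces for $d=3,\dots,10$ have dimensions
$2,4,8,8,16,16,16,16$, which leaves $d=3,4,6,10$.

\section{COMPLEX SPACES AND PURE SPINORS}

Let now $S$ be complex, with hermitian $P_j$, and let $\langle\,,\rangle$ be the
real part of the hermitian product. Let $L$ be a non-collinear Cartan space which
is a complex subspace. We keep the notation of section 5.1.

The space $Xu$ is the projection of $L$ on $S_-$, and is complex. By
eq.~\eqref{iso} the equation $(Jx)u=i\,xu$ then defines an orthogonal complex
structure $J$ on $X$. Set $k=2n$, and let $\Lambda=\bigoplus\Lambda^j$ be the
exterior algebra of the complex space $(X,J)$. The vectors $Jx-ix$ form a maximal
totally null subspace of $X_\C$. If $S'\ni u$ is the subspace of $S$ which they
annihilate, we have the Fock decomposition $S=\Lambda\otimes S'$, in which $X$
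acts by exterior product plus contraction. The space $\Lambda\otimes u$ is a
copy of the complex Weyl space of $\R^{1,1}\oplus X$.

For $x\neq0$ write $q/Q=r+y$, with $r\in X$ and $y\perp X$. Since $y$
anticommutes with $X$ we have $yu\in S'$, and eq.~\eqref{basic} gives
$a=a_0+a_1+a_2$, where
\begin{equation}
  a_0\in\C u,\qquad a_1=-x\otimes yu,\qquad a_2=(r\wedge x)\otimes u .
\end{equation}
Each $a_j$, being the projection of $a$ on $\Lambda^j\otimes S'$, is complex
linear in $\f$, and so is $x$.

If $n=1$, eq.~\eqref{small} shows that, after a null rotation, $L=\C u\oplus Xu$.

If $n\geq2$, contract $a_1$ with any linear form on $S'$. The result is linear in
$\f$ and parallel to $x$, so that by the division rule it is a constant multiple
of $x$. Hence $yu$, and with it $y$, does not depend on $\f$, and $N_y$ removes
$a_1$. For $n=2$ we obtain $L\subset\Lambda\otimes u=\C^4$, the Weyl space of
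dimension six, all of whose non-zero elements are pure.

If $n\geq3$ we use also $a_2\wedge x=0$. The division rule gives
$a_2=(c\wedge x)\otimes u$ with $c\in X$ constant, and $N_c$ removes this term
while keeping $a_1=0$. Thus $L\subset\C u\oplus Xu$, with equality because $L$
contains $\C u$ and projects onto $Xu$. As for $n=1$, this is a space of pure
spinors of the form \eqref{pure}.

In all cases the momenta lie in $\R^{1,1}\oplus X$. They span it, as is seen from
the coefficients of $p(\f+tu)$ in eq.~\eqref{lc}. We arrive at:

\stat{Proposition 5.} The momenta of a non-collinear complex Cartan space $L$
span a Minkowski space $W$ of even dimension $w$. The space $L$ lies in a single
copy of a Weyl space of $W$, and all its non-zero elements are pure spinors of
$W$. Its complex dimension is $w/2$, except for $w=6$, where it may also be 4.

\medskip
Purity, which is the hypothesis of Proposition 2 of ref.~\cite{B1}, is here a
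consequence of Cartan's equation with real momenta and of complex linearity. The
spinors met in that construction have $2,4,8,16,32$ complex components, for
$d=4,6,8,10,12$. The largest non-collinear complex Cartan spaces in them have
dimensions $2,4,4,5,6$. The number of spinors which may be freely superposed thus
stops doubling at $d=6$.

\section{THE SIGNATURE OF MOMENTUM SPACE}

Let now $V$ be a real vector space with a scalar product $(\,,)$ of any
signature, and $S$ a finite dimensional real module of its Clifford algebra. Let
$\beta$ be a real bilinear form on $S$ such that
$\beta(v\f,\psi)=\epsilon\beta(\f,v\psi)$ for all $v\in V$, with a fixed sign
$\epsilon$, and define the momentum by
\begin{equation}
  (p(\f),v)=\beta(\f,v\f). \label{gen}
\end{equation}
This includes the Dirac currents of complex spinors, $\beta$ being the real or
imaginary part of the Dirac product. Eq.~\eqref{mom} is the case
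$\beta(\f,\psi)=\langle\f,\g_0\psi\rangle$.

If $z\f=0$ for a vector $z$, then for all $v,v'\in V$
\[
  0=\beta(\f,zvv'\f)=2(z,v)(p(\f),v')-2(z,v')(p(\f),v),
\]
and therefore
\begin{equation}
  z\f=0,\quad z\neq0\quad\Longrightarrow\quad p(\f)\in\R z . \label{ann}
\end{equation}

Suppose that on a real subspace $L\subset S$ we have $p(\f)\f=0$ identically, and
$p(\f)\neq0$ for $\f\neq0$. Then $p$ maps the projective space of $L$ smoothly
into the projective null quadric of $V$, which is the compact momentum space of
ref.~\cite{B1}. Suppose also that the image contains a non-empty open set. By
Sard's theorem there is a point $u$ where the differential is surjective. If $B$
is the symmetric bilinear map with $B(\f,\f)=p(\f)$, and $\ell=p(u)$, this means
that $B(u,\cdot)$ maps $L$ onto $\ell^\perp$.

Write $V=V_1\oplus V_2$, with $V_1$ and $V_2$ orthogonal and definite of opposite
signs, and $r=\dim V_1\leq\dim V_2$. The projection $\pi$ on $V_1$ is injective
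on every totally null subspace. Choose such a subspace $Z\ni\ell$ of dimension
$r$. Since $Z\subset\ell^\perp$, there is an $r$-dimensional subspace
$L_0\subset L$, containing $u$, which $B(u,\cdot)$ maps isomorphically onto $Z$.
For $\f\in L_0$ the coefficient of $t^2$ in $(p(u+t\f),p(u+t\f))=0$ gives
\begin{equation}
  (\ell,p(\f))=-2\big(B(u,\f),B(u,\f)\big)=0 . \label{orth}
\end{equation}
Consider the smooth map from the projective space of $L_0$ to the unit sphere of
$V_1$:
\begin{equation}
  h:\R P^{r-1}\to S^{r-1},\qquad h([\f])=\frac{\pi p(\f)}{|\pi p(\f)|}.
\end{equation}

Let $h([\f])=\pm h([u])$. By eq.~\eqref{orth} the vectors $p(\f)$ and $\ell$ span
a totally null space, on which $\pi$ is injective. Hence $p(\f)$ is a non-zero
multiple of $\ell$, and $\ell\f=0$. Then $\ell$ annihilates every $u+t\f$, and
\eqref{ann} gives $B(u,\f)\in\R\ell$, that is $\f\in\R u$.

The value $-h([u])$ has thus no preimage, while $h([u])$ has the single preimage
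$[u]$. This is a regular point, since $\pi B(u,\cdot):L_0\to V_1$ is an
isomorphism. But for a smooth map from a closed manifold to a connected manifold
of the same dimension, the number of preimages of a regular value is constant
modulo 2 (\cite{Milnor}, \S4). The sphere $S^{r-1}$ is therefore not connected,
and $r=1$. We have obtained:

\stat{Proposition 6.} Let the momentum be defined by eq.~\eqref{gen}, in any
signature and in dimension $d\geq3$. Suppose that, on some real linear space of
spinors, every non-zero spinor has a non-zero momentum and obeys Cartan's
equation with it, and that the directions of these momenta contain a non-empty
open subset of the null quadric. Then the signature is $(1,d-1)$ or $(d-1,1)$.

\medskip
Conversely, in lorentzian signature the space $\R u\oplus Eu$ has these
properties for every $d$, by eq.~\eqref{hopf}.

\section{FURTHER GEOMETRICAL ASPECTS}

\subsection{ISOPARAMETRIC HYPERSURFACES}

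The operators \eqref{cliff} form a Clifford system in the sense of Ferus, Karcher
and M\"unzner~\cite{FKM}, whose isoparametric polynomial is
$|\f|^4-2|\vec p(\f)|^2$. The null spinors of unit length form the focal
submanifold on which it equals $-1$, which is fibred in great spheres over the
sphere of momentum directions. Proposition 3 determines all the great spheres
contained in that submanifold, and Corollary 1 the largest dimension of those not
contained in a fibre.

\subsection{SUMS OF SQUARES}

Let $A\subset S_+$ and $A'\subset S_-$ be subspaces on which
$|\mu(a,b)|=|a||b|$, so that $\mu$ gives a formula for a product of two sums of
squares. By eq.~\eqref{lc} $A\oplus A'$ is a Cartan space. If both subspaces have
dimension at least three, Proposition 4 shows that the values of $\mu$ span at
most eight dimensions, and then $\dim A$ and $\dim A'$ are at most eight. Larger
formulae of this kind exist, by the Hurwitz-Radon theorem, but none of them is a
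restriction of the product $\mu$ of two spinors, in any dimension.

\section{CONCLUSIONS}

The bilinear construction of null momenta, if required to hold on a linear space
of spinors, has only the solutions listed in Proposition 3. When the momenta are
not all parallel, the complex solutions consist of pure spinors. The real ones
add an elementary family and the subspaces of the octonionic spinor space of
dimension ten. The two ingredients used in ref.~\cite{B1}, pure spinors and the
Majorana-Weyl spinors of $\R^{1,9}$, are thus the only ones available beyond that
elementary family. Ten is the largest dimension which the momenta can span
without a preferred null direction, and the lorentzian signature is the only one
in which they can fill the null quadric without ever vanishing.

These results concern the algebraic part of the construction, and they all use
the hypothesis of linearity. They do not establish the identification of the
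extra components of momentum with the observed interactions. In particular the
algebras $\su(n)$, $\lag_2$ and $\spin(7)$ arise here as stabilizers of a spinor
in the transverse rotation algebra, and their interpretation as internal
symmetries remains a separate physical question.

\end{document}
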